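\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\PP}{{\bf P}}
\newcommand{\EE}{{\bf E}}
\newcommand{\oB}{\overline B}
\newcommand{\BI}{\overline B_I}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\Large Necessary and Sufficient Conditions for Heavy-Tail Asymptotics in Multi-Server Queues}

{\small{\bf Abstract.} We study the stationary waiting time $W$ in the $GI/GI/s$ FCFS queue, for any $s$ and any non-integer load $\rho<s$. The scenario with $s-\lfloor\rho\rfloor$ big service times leads to an explicit candidate for the asymptotics of $\PP\{W>x\}$, and we determine exactly when it is correct. For $\rho<1$, the integrated service time distribution is subexponential if and only if the formula holds and $W$ is long-tailed. For $\rho>1$, the formula is equivalent to two explicit conditions on the input distributions. No regularity of tails and no moments beyond the first are assumed.\\[3mm]
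{\bf Keywords:} multi-server queue, stationary waiting time, subexponential distribution, big jumps, converse theorems.}

\section{Introduction}

Consider a stable first-come-first-served queue driven by two independent i.i.d.\ sequences, of interarrival times distributed as $\tau$ and of service times distributed as $\sigma$. Their means $a$ and $b$ are finite and positive, and the distribution $B$ of $\sigma$ has unbounded support. Put $\oB(x)=\PP\{\sigma>x\}$ and $\BI(x)=\int_x^\infty\oB(y)\,dy$, and let $B_I$ be the distribution with tail $\min(1,\BI)$. A distribution $F$ is {\it long-tailed} if $\overline F(x+1)\sim\overline F(x)$, and {\it subexponential} if $\overline{F*F}(x)\sim2\overline F(x)$ as $x\to\infty$.

With one server, the stationary waiting time $W$ satisfies
\begin{equation}\label{single}
\PP\{W>x\}\sim\frac{\BI(x)}{a-b}
\end{equation}
whenever $B_I$ is subexponential \cite{P,Ver}. Among long-tailed $B_I$ this condition is also necessary \cite{P,K}. Our aim is to obtain, for $s$ servers, an explicit formula together with its exact domain of validity.

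Let $\rho=b/a<s$. Whitt \cite{W} conjectured that a long delay is caused by $s-\lfloor\rho\rfloor$ big service times. Foss and Korshunov \cite{FK06} found the exact asymptotics for $s=2$. If $\rho<1$ and $B_I$ is subexponential, then
\begin{equation}\label{FK1}
\PP\{W>x\}\sim\frac1{a(2a-b)}\Bigl[\BI(x)^2+b\int_0^\infty\BI(x+ya)\oB(x+y(a-b))\,dy\Bigr].
\end{equation}
If $1<\rho<2$, $B$ is subexponential and $B_I$ is intermediate regularly varying, then
\begin{equation}\label{FK2}
\PP\{W>x\}\sim\frac1{2a-b}\,\BI\Bigl(\frac{bx}{b-a}\Bigr).
\end{equation}
They also observed that \eqref{FK2} fails for some Weibull tails, so subexponentiality is not enough when $\rho>1$.

For general $s$, the same authors \cite{FK12} proved upper and lower bounds. These have the same order if $\rho<1$ and $B_I$ is subexponential, or if $\rho$ is not an integer and $B_I$ is long-tailed and dominatedly varying. Blanchet and Murthy \cite{BM} found the order of the tail for $s=2$, $\rho=1$ and regularly varying $B$. For Weibull tails, Bazhba et al.\ \cite{BBRZ} obtained logarithmic asymptotics of the queue length, in which the number of big jobs competes with their size. Related open questions are listed in \cite{F}.

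Throughout the paper $\rho$ is not an integer, and
\[
k=\lfloor\rho\rfloor,\qquad m=s-k,\qquad\delta=\rho-k\in(0,1).
\]
With $\sigma_1,\dots,\sigma_m$ independent copies of $\sigma$, define
\[
\Psi(z)=\Psi_\delta(z)=\frac1{m!}\int_{[z,\infty)^m}
\PP\Bigl\{\sum_{i=1}^m(v_i-\sigma_i)^+<\delta\bigl(\min_iv_i-z\bigr)\Bigr\}\,dv .
\]
The formula under study is
\begin{equation}\label{main}
\PP\{W>x\}\sim\frac1{a^m}\,\Psi\Bigl(\frac{\rho x}{\rho-k}\Bigr)\qquad\mbox{as }x\to\infty.
\end{equation}
Here $v_i$ stands for the time from the start of the $i$th big service to the instant $x$. While all $m$ big services are in progress, a backlog grows at rate $\delta$. The sum is the capacity released by those that end before $x$. Integrals of a similar kind occur for fluid queues in \cite{ZBM}.

The function $\Psi$ is always of order $\BI^{\,m}$. For $m=1$ it equals $\BI(z)/(1-\delta)$. For $m=2$ the integral over $v$ is the area of a polygon, and computing it gives
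\[
\Psi(z)=\frac1{2-\delta}\Bigl[\BI(z)^2+\delta\int_0^\infty\BI(z+y)\oB(z+(1-\delta)y)\,dy\Bigr].
\]
So \eqref{FK1} and \eqref{FK2} are the two instances of \eqref{main} with $s=2$.

Following \cite{FK06}, we call $\rho<1$ the maximal stability case.

\begin{Theorem}\label{th1}
Let $s\ge1$ and $\rho<1$. The following are equivalent:

{\rm(i)} $B_I$ is subexponential;

{\rm(ii)} $W$ is long-tailed and \eqref{main} holds.
\end{Theorem}

Long-tailedness cannot be deleted from (ii), even for $s=1$; see Remark \ref{rem1}.

For $\rho>1$ the answer involves the interarrival distribution too. Put $\varphi(u)=\min(u^2,|u|)$ and let $h(x)$ be the positive root of
\[
x\,\EE\bigl[\varphi(\sigma/h)+\varphi(\tau/h)\bigr]=a .
\]
This is the size of the fluctuations of the input over time $x$. It is always $o(x)$, and it has order $\sqrt x$ when both variances are finite. Put $\theta=\delta/(1+\delta)$.

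\begin{Theorem}\label{th2}
Let $1<\rho<s$. Then \eqref{main} holds if and only if, as $x\to\infty$,
\begin{equation}\tag{A}
h(x)\,\oB(x)=o(\BI(x))
\end{equation}
and
\begin{equation}\tag{B}
\int_{h(x)}^{\theta x}\Bigl[\BI(y)+\Bigl(x-\frac y\theta\Bigr)\oB(y)\Bigr]
\,\oB\Bigl(x-\frac y\delta\Bigr)\,\BI\Bigl(x-\frac y\delta\Bigr)^{m-1}dy
=o\bigl(\BI(x)^m\bigr).
\end{equation}
\end{Theorem}

Condition (A) says that $\BI$ does not feel ordinary fluctuations. With finite variances it is the square-root insensitivity known from \cite{AKS,FK00,JMZ}. Condition (B) says that nothing is gained by adding {\it one} more big service, of length $y$, and shortening the $m$ main ones by $y/\delta$. The theorem shows that this single test controls all scenarios with any number of big services. Together, (A) and (B) imply that $B_I$ is subexponential.

\begin{Corollary}\label{cor1}
If $\BI(x/2)=O(\BI(x))$, then \eqref{main} holds for every $s$, every non-integer $\rho<s$ and every interarrival distribution. In particular, \eqref{FK2} does not require $B$ to be subexponential.
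\end{Corollary}

\begin{Corollary}\label{cor2}
Let $1<\rho<s$.

{\rm(i)} If $B$ is lognormal, then \eqref{main} holds if and only if $\EE\{\tau;\tau>x\}=o(1/\log x)$.

{\rm(ii)} If $\oB(x)=e^{-x^\gamma}$, $0<\gamma<1$, then \eqref{main} holds if and only if
\[
\gamma<\tfrac12,\qquad(m+1)\theta^\gamma>m,\qquad\PP\{\tau>x\}=o\bigl(x^{-1/(1-\gamma)}\bigr).
\]
\end{Corollary}

For $\rho>1$, the bounds of \cite{FK06,FK12} lose a constant factor in the argument of $\BI$, which is affordable only under dominated variation. We use instead an exact balance of work over the last period in which all servers are busy. Big services are counted by their starting times, so that their own waiting times need not be estimated.

Section \ref{s.prelim} collects the tools, and Section \ref{s.term} evaluates the contribution of $m$ big services. Theorem \ref{th1} is proved in Sections \ref{s.max.up} and \ref{s.max.conv}, and Theorem \ref{th2} in Sections \ref{s.high.up} and \ref{s.high.conv}. Section \ref{s.comments} contains the proofs of the corollaries and comments on what remains open.

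\section{Preliminaries}\label{s.prelim}

{\bf 2.1. Notation.} Choose the time unit so that $a=1$ and $\rho=b$. Put
\[
z=\frac{\rho x}\delta,\qquad j_0=z-x=\frac{kx}\delta,\qquad G=\BI^{\,m},\qquad q=\oB/\BI .
\]
The function $G$ is convex, with $|G'|=mqG$. The distribution $B_I$ is long-tailed if and only if $q\to0$. Positive constants $c,C$ may change from line to line and do not depend on $x$. In expressions $C\eps$ the constant does not depend on $\eps$ either.

Customers are numbered backwards in time. Customer $j\ge0$ arrives at $-T_j$, where $T_j=\tau_1+\dots+\tau_j$, and has service time $\sigma_j$. Put $S_n=\sigma_1+\dots+\sigma_n$. The starting times of service satisfy
\begin{equation}\label{rec}
\beta_j=\max\bigl(-T_j,\ \mbox{the $s$th largest of }\beta_i+\sigma_i,\ i>j\bigr).
\end{equation}
We take the increasing limit of the systems started empty in the remote past \cite{KW,L}, so that $W=\beta_0$. The time $\beta_j$ is non-increasing in $j$, non-decreasing in all arrival and service times, and does not depend on $\sigma_i$, $i\le j$.

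Infinitely many customers do not wait. Indeed, $\PP\{W=0\}>0$, since otherwise the stationary total workload would have increments $\sigma-s\tau$ with negative mean; it remains to use ergodicity.

Put $v_j=x-\beta_j$. For a finite set $I$ of customers, $v_I$ and $\sigma_I$ denote the corresponding vectors. A superscript $I$ means that the service times $\sigma_j$, $j\in I$, are replaced by zeros. The laws of large numbers hold for $S_n^I$ uniformly over $|I|\le s+1$, because the remaining terms are still i.i.d.

\medskip
{\bf 2.2. Properties of $\Psi$.} Let
\[
\cD(z,\delta)=\Bigl\{(v,\sigma)\in{\bf R}^m\times{\bf R}_+^m:\ \sum_i(v_i-\sigma_i)^+<\delta(\min_iv_i-z)\Bigr\}.
\]
On this set $v_i>z$ and $\sigma_i>z+(1-\delta)(v_i-z)$ for all $i$.

\begin{Lemma}\label{l.psi}
For $z,u\ge0$ and $\delta\le\delta'<1$,
\begin{gather*}
\frac{G(z)}{m!}\le\Psi(z)\le\frac{G(z)}{m!(1-\delta)^m},\qquad
\Psi_\delta\le\Psi_{\delta'}\le\Bigl(\frac{1-\delta}{1-\delta'}\Bigr)^m\Psi_\delta,\\
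0\le\Psi(z)-\Psi(z+u)\le C\,(G(z)-G(z+u)).
\end{gather*}
\end{Lemma}

\begin{proof}
Let $D_\delta(A)=\{t\in{\bf R}_+^m:\sum(t_i-A_i)^+<\delta\min t_i\}$. With $A_i=\sigma_i-z$, the mean volume of $D_\delta(A)$ is $m!\Psi(z)$, and $\EE\prod A_i^+=G(z)$. The set $D_\delta(A)$ lies between the boxes with sides $A_i^+$ and $A_i^+/(1-\delta)$. This gives the first claim.

If every $t_i$ is lowered by at least $r$, then $\sum(t_i-A_i)^+$ either vanishes or drops by at least $r$. Hence multiplication by $(1-\delta')/(1-\delta)$ maps $D_{\delta'}(A)$ into $D_\delta(A)$, which gives the second claim.

For the same reason, subtracting $r=u/(1-\delta)$ from all coordinates maps $D_\delta(A)\cap\{\min t_i>r\}$ into $D_\delta(A_1-u,\dots,A_m-u)$. The rest of $D_\delta(A)$ has volume at most $(1-\delta)^{-m}(\prod A_i^+-\prod(A_i-u)^+)$. This gives the third claim.
\end{proof}

By the convexity of $G$ it follows that
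\begin{equation}\label{convex}
\Psi(z-u)\ge c\,(1+uq(z))\Psi(z),\qquad0\le u\le z .
\end{equation}

We also need a discrete version of $\Psi$. Fix $d\in{\bf R}$, $\Lambda\ge1$, a small $\eps>0$ and $\delta'$ with $|\delta'-\delta|\le\eps$. Call a vector $v$ {\it admissible} for a set $I$ of $m$ integers if
\[
|v_j-z-(j-d)|\le\Lambda+\eps|j-d|,\qquad j\in I .
\]
Let $\Sigma_+$ be the sum over $I$ of the probabilities that $(v,\sigma)\in\cD(z,\delta')$ for some admissible $v$. Let $\Sigma_-$ be the same sum with ``all'' in place of ``some''.

\begin{Lemma}\label{l.sum}
If $z\ge C\Lambda$, then
\[
(1-C\eps)\Psi(z+C\Lambda)\le\Sigma_-\le\Sigma_+\le(1+C\eps)\Psi(z-C\Lambda).
\]
\end{Lemma}

\begin{proof}
Suppose that $t_j\ge0$ and $|t_j-(j-d)|\le(m+3)\Lambda$ for $j\in I$. Then every admissible $v$ lies between the vectors $v^\pm_j=z+(1\pm\eps)t_j\pm C\Lambda$. So, with a larger $C$, the inclusion $(v,\sigma)\in\cD(z,\delta')$ implies $(v^-,\sigma)\in\cD(z-C\Lambda,\delta+C\eps)$, and it is implied by $(v^+,\sigma)\in\cD(z+C\Lambda,\delta-C\eps)$.

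A set contributing to $\Sigma_+$ has $j-d>-2\Lambda$ for all $j\in I$. For the upper bound, integrate over the disjoint cubes $t_j\in j-d+2\Lambda+[0,1)$ and their permutations.

For the lower bound, assign to $0<t_1<\dots<t_m$ the set of distinct integers $\lceil d+t_l\rceil+l$. Each set has a preimage of volume at most one. In both cases Lemma \ref{l.psi} restores the value of $\delta$.
\end{proof}

{\bf 2.3. Fluctuations.} We have
\[
\min(\lambda,\lambda^2)\varphi(u)\le\varphi(\lambda u)\le\max(\lambda,\lambda^2)\varphi(u).
\]
The function $h$ is continuous and increasing, $h(x)/x$ decreases to zero, and $h(x)\ge c\sqrt x$ for $x\ge1$. From now on $h=h(z)$. For $H\ge h$,
\begin{equation}\label{trunc}
z\,\EE[\varphi(\sigma/H)+\varphi(\tau/H)]\le h/H,\qquad z\oB(H)\le h/H,\qquad z\BI(H)\le h .
\end{equation}
Truncation at $h$ and Doob's inequality give
\begin{equation}\label{fluct}
\EE\max_{n\le z}\bigl(|S_n-bn|+|T_n-n|\bigr)\le Ch .
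\end{equation}

In the other direction we use a result of Klass \cite{Kl}. For i.i.d.\ non-constant centred $\xi_i$ and large $n$, $\EE|\xi_1+\dots+\xi_n|$ is at least a positive constant times the root $K$ of $n\EE\varphi(\xi_1/K)=1$. Take $\xi=\sigma-\rho\tau$ and $u\ge1$. Then $\EE\varphi(\xi/u)\ge c/u^2$, and restricting to bounded $\tau$ or bounded $\sigma$ shows that $\EE\varphi(\xi/u)\ge c\,\EE[\varphi(\sigma/u)+\varphi(\tau/u)]$. Hence
\begin{equation}\label{klass}
\EE|S_n-\rho T_n|\ge c\,h(n).
\end{equation}

A function $H=H(z)\to\infty$ is called a {\it margin} if
\[
H=o(z),\qquad H\sup_{u\ge z/4}q(u)\to0,\qquad\mbox{and, when }k\ge1,\quad H/h\to\infty .
\]
A margin exists if $k=0$ and $B_I$ is long-tailed, or if $k\ge1$ and (A) holds. In that case $G(z-y)\le e^{o(y/H)}G(z)$ uniformly in $0\le y\le z/2$, and $\Psi(z\pm CH)\sim\Psi(z)$ by Lemma \ref{l.psi}.

\medskip
{\bf 2.4. Balance of work.} Suppose that $W>x$. Let $n\ge1$ be the most recent customer who did not wait, and put $t=x+T_n$. All servers are busy on $[x-t,x]$. Let $\omega_j$ be the amount of service that customer $j$ receives in this interval. Then
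\begin{equation}\label{balance}
\sum_{j\ge1}\omega_j=st,\qquad\mbox{and $\omega_j>0$ for at most $s$ customers $j>n$.}
\end{equation}
Note that $\omega_j$ is the length of $[v_j-\sigma_j,v_j]\cap[0,t]$. Put
\[
u_j=(v_j-\sigma_j)^+,\qquad\ell_j=\min(v_j,\sigma_j).
\]
If $\omega_j>0$, then $\omega_j\le\ell_j$ and $t-\omega_j=u_j+(t-v_j)^+$. Consequently, for $|I|=m$, $\zeta>0$ and $\delta'\in(0,1)$,
\begin{equation}\label{convert}
\sum_{j\in I}(t-\omega_j)<\delta'(t-\zeta)\quad\Longrightarrow\quad(v_I,\sigma_I)\in\cD(\zeta,\delta').
\end{equation}
Indeed, all these $\omega_j$ are then positive, and
\[
\sum_{j\in I}u_j<\delta'(t-\zeta)-(t-\min_Iv_j)^+\le\delta'(\min_Iv_j-\zeta).
\]

The next lemma is the counterpart used for lower bounds. Put $\eps_0=b/(10s)$.

\begin{Lemma}\label{l.work}
Let $j\in I$ and $\Lambda\ge1$, and suppose that $|S_n^I-bn|\le\Lambda+\eps_0n$ for $n\le j$. If $W\le x$, then
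\[
S_j^I-C\Lambda\le s(x-\beta_j)-\sum_{l\in I}\bigl|[\beta_l,\beta_l+\sigma_l]\cap[\beta_j,x]\bigr| .
\]
\end{Lemma}

\begin{proof}
The customers $l<j$, $l\notin I$, all start in $[\beta_j,x]$. It suffices to bound by $C\Lambda$ the work they have left at time $x$. Let $i$ be the earliest of them still in service at $x$. Customers $1,\dots,i$ start in $[x-\sigma_i,x]$, and at most $s$ of them end after $x$. Therefore
\[
(b-\eps_0)i-\Lambda\le S_i^I\le2s\max_{l\le i}\sigma_l^I\le2s(b+2\Lambda+2\eps_0i).
\]
Thus $i\le C\Lambda$, and the remaining work is at most $S_i^I\le C\Lambda$.
\end{proof}

{\bf 2.5. Counting services by their starting times.} Let $\nu(dv,d\sigma)=dv\,B(d\sigma)$. In the coordinates $u=(v-\sigma)^+$, $\ell=\min(v,\sigma)$ we have, for $y,r\ge0$ and $\eta>0$,
\begin{equation}\label{nu}
\nu\{\ell>y+\eta(u-r)^+\}=(1+1/\eta)\BI(y)+r\oB(y).
\end{equation}

\begin{Lemma}\label{l.count}
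Let $\cC\subset({\bf R}\times(1,\infty))^N$ be a symmetric set of configurations $(v_l,\sigma_l)_{l\le N}$. Let $\cC^*$ be obtained from $\cC$ by allowing each $v_l$ to move by at most one. Let $\cA$ be an event which is increasing in the service times. Then
\[
\PP\bigl\{\mbox{for some }I:\ (v_I,\sigma_I)\in\cC\mbox{ and $\cA^I$ occurs}\bigr\}
\le\frac{C^N}{N!}\sqrt{\PP\{\cA\}}\;\nu^{\otimes N}(\cC^*),
\]
where $C$ depends only on $s$ and $B$. The same holds if finitely many given customers have fixed service times and are not allowed in $I$.
\end{Lemma}

\begin{proof}
Sum over $I$, listed in order of arrival, and condition on $\sigma_I=\xi$. For unit intervals $\Delta_1\le\dots\le\Delta_N$ of the integer grid, let $n(\xi,\Delta)$ be the number of sets $I$ whose members start in $\Delta_1,\dots,\Delta_N$ once their service times are replaced by $\xi$. The event $\cA^I$ does not depend on $\sigma_I$ and implies $\cA$. So the probability in question is at most
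\[
\int B^{\otimes N}(d\xi)\sum_\Delta\EE\{n(\xi,\Delta);\cA\},
\]
where the sum is over the $\Delta$ compatible with $\cC$ and $\xi$.

Encode $I$ by ranks $c_1,\dots,c_N$. Its $l$th member is the $c_l$th customer after the previous member to start in $\Delta_l$, in the system where the first $l-1$ replacements have been made. Customers with fixed service times are skipped. Then $n(\xi,\Delta)$ is the number of rank vectors that occur.

At most $s$ services longer than one can start in a unit interval. A starting time is determined by the arrivals and the earlier service times. So the service times met from the first eligible start in $\Delta_l$ onwards are i.i.d.\ and independent of the past. Hence a given rank vector occurs with probability at most $\prod_lp(c_l)$, where $p(c)$ is the probability that at most $s$ of $\sigma_1,\dots,\sigma_{c-1}$ exceed one. As $p(c)$ decays exponentially, the Cauchy--Schwarz inequality gives
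\[
\EE\{n(\xi,\Delta);\cA\}\le\sqrt{\PP\{\cA\}}\Bigl(\sum_{c\ge1}\sqrt{p(c)}\Bigr)^N .
\]

Since all $\xi_l>1$, no interval is repeated more than $s$ times in a contributing $\Delta$. Such a $\Delta$ has at least $N!/(s!)^N$ different rearrangements, and the symmetry of $\cC$ completes the proof.
\end{proof}

\section{The contribution of $m$ big service times}\label{s.term}

Put $c_0=(1-\delta)/2$, and let
\[
\cB(\Theta)=\{j\ge1:\ \sigma_j>\Theta+c_0(j-j_0)^+\},\qquad
X=\frac{S_{\lfloor j_0\rfloor}-\rho T_{\lfloor j_0\rfloor}}\delta .
\]
Part (i) of the next lemma makes no assumption on the tail of $B$.

\begin{Lemma}\label{l.lower}
{\rm(i)} Let $k\ge1$, $\Theta\le x$ and $\Theta/h\to\infty$. For every $\eps>0$ and all large $x$ there is an event $\cT$ with $\PP\{\cT\}\ge1-\eps$ such that
\[
\PP\{W>x,\,|\cB(\Theta)|=m\}\ge(1-\eps)\,\EE\{\Psi(z-X+\eps h);\cT\}.
\]

{\rm(ii)} Let $k\ge0$. If $H$ is a margin and $H\le\Theta\le x$, then
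\[
\PP\{W>x,\,|\cB(\Theta)|=m\}\ge(1+o(1))\Psi(z).
\]
\end{Lemma}

\begin{proof}
(i) Take $\eps$ small and then $K$ large. Put $n_0=\lfloor j_0-Kh\rfloor$ and $X_0=(S_{n_0}-\rho T_{n_0})/\delta$. Let $\cT_0$ be the event that $\cB(\Theta)$ does not meet $[1,n_0]$ and
\[
|X_0|+|T_{n_0}-n_0|\le Kh/2,\qquad|S_n-bn|\le\eps h+\eps_0n\quad(n\le n_0).
\]
By \eqref{trunc}, \eqref{fluct} and the strong law, $\PP\{\cT_0\}\ge1-\eps$ for large $x$. Condition on $(\sigma_j,\tau_j)_{j\le n_0}$, within $\cT_0$, and put
\[
d=j_0-X_0-(T_{n_0}-n_0)\in[n_0,n_0+2Kh].
\]
For an $m$-set $I\subset(d,\infty)$, let $\cT_I$ be the event that $\cB(\Theta)\subset I$ and, for all $n\ge n_0$,
\[
|T_n-T_{n_0}-(n-n_0)|+|S_n^I-S_{n_0}-b(n-n_0)|\le\eps h+\eps(n-d)^+ .
\]
It is independent of $\sigma_I$, and its conditional probability tends to one uniformly. On $\cT_I$ the numbers $\hat v_l=x+T_l$, $l\in I$, satisfy
\begin{equation}\label{hatv}
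|\hat v_l-(z-X_0)-(l-d)|\le\eps h+\eps(l-d).
\end{equation}
If also $W\le x$, then Lemma \ref{l.work} with $j=\min I$, together with $\beta_l\ge-T_l$, gives
\[
\sum_{l\in I}(\hat v_l-\sigma_l)^+\ge S_j^I-k\hat v_j-C\eps h
\ge\delta(\hat v_j-z+X_0)-C\eps h-C\eps(j-d).
\]
So on $\cT_I$ we have $W>x$ whenever $(\hat v,\sigma_I)\in\cD(z-X_0+C\eps h,\delta-C\eps)$.

Apply Lemma \ref{l.sum} to this set, with $d$ also increased by $C\eps h$. By \eqref{hatv}, $\hat v$ is admissible with $\Lambda$ of order $\eps h$. The events counted in $\Sigma_-$ depend on $\sigma_I$ only, and they force $I\subset(d,\infty)$ and $I\subset\cB(\Theta)$. On their intersections with $\cT_I$ we have $\cB(\Theta)=I$, so these intersections are disjoint. We obtain the lower bound
\[
(1-C\eps)\,\EE\{\Psi(z-X_0+C\eps h);\cT_0\}.
\]
Since $(X-X_0)/h\to0$ in probability, (i) follows.

(ii) For $k\ge1$, use (i) and \eqref{fluct}. For $k=0$, repeat the proof with $n_0=0$, $X_0=0$ and $H$ in place of $h$.
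\end{proof}

\begin{Lemma}\label{l.upper}
Let $H$ be a margin. For fixed $C_0$ and small $\eps>0$,
\[
\PP\{(v_I,\sigma_I)\in\cD(z-C_0H,\delta+\eps)\mbox{ for some }I\}\le(1+C\eps+o(1))\Psi(z).
\]
\end{Lemma}

\begin{proof}
Let $V_j$ be the stationary waiting times in the queue with the same input and $k+1$ servers, which is stable. Their increments are integrable, so $V_j/j\to0$ a.s.\ in both time directions by the ergodic theorem. Hence the event $\cA$ that
\[
V_j+|T_j-j|>H+\eps|j-j_0|\quad\mbox{for some }j\ge1
\]
has probability $o(1)$; for $k\ge1$ we also use \eqref{fluct}. This event is increasing in the service times. By Lemmas \ref{l.count} and \ref{l.psi}, the sets $I$ for which $\cA^I$ occurs contribute $o(G(z))$.

A customer $j\ge\min I$ is preceded by at most $m-1$ members of $I$. The $s$th largest of a family of numbers is at most the $(k+1)$th largest of what remains after $m-1$ or fewer of them are deleted. Induction in \eqref{rec} therefore shows that $j$ waits at most $V_j^I$. So, outside $\cA^I$,
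\[
|v_j-z-(j-j_0)|\le H+\eps|j-j_0|,\qquad j\in I .
\]
It remains to use the bound on $\Sigma_+$ in Lemma \ref{l.sum}.
\end{proof}

By Lemmas \ref{l.lower}(ii) and \ref{l.upper}, the formula \eqref{main} follows once a margin $H$ exists and the following is established:
\begin{quote}
$(*)$ For every small $\eps>0$ there is $C_0$ such that, outside an event of probability $o(G(z))$, the inequality $W>x$ implies $(v_I,\sigma_I)\in\cD(z-C_0H,\delta+C\eps)$ for some $m$-set $I$.
\end{quote}

\section{The maximal stability case: an upper bound}\label{s.max.up}

Here $k=0$, $m=s$, $\delta=\rho$ and $z=x$. Assume that $B_I$ is subexponential, fix a margin $H$, and put $\cB=\cB(x-H)$.

\begin{Lemma}\label{l.s}
$\PP\{W>x,\,|\cB|<s\}=o(G(x))$.
\end{Lemma}

\begin{proof}
We use the independent single-server majorants of \cite{FK06,FK12}. Take $a'\in(b+c_0,1)$, and let $W'$ be the waiting time for constant interarrival times $a'$. By monotonicity $W\le W'+Y_0$, where $Y_0=\sup_n(a'n-T_n)$ is independent of $W'$ and has an exponential moment.

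Start the system with constant interarrival times empty, at any customer. Give customer $j$ independent service times $\sigma_j^{(1)},\dots,\sigma_j^{(s)}$, and let $\sigma_j=\sigma_j^{(i)}$ if $j$ is sent to server $i$. This does not change the law of the system. The workload of server $i$ at time $0$ is at most
\[
U_i=\sup_n\sum_{j\le n}(\sigma_j^{(i)}-a'),
\]
and this remains true if unused entries are replaced by zeros. The $U_i$ are independent. Our bounds do not depend on the initial customer, so they pass to the stationary limit.

By \eqref{single}, $\PP\{W'>y\}\le CG(y)$. As $G$ is long-tailed, it follows that $\PP\{W'+Y_0>x,\,Y_0>H\}=o(G(x))$. It remains to treat the event $\{W'>y\}$ with $y=x-H$.

For a single sequence of service times, let $E_j$ be the event that
\[
\sigma_j>y+K+(a'-b+\eps)j,\qquad|S_n^{\{j\}}-bn|\le K+\eps n\quad\mbox{for all }n .
\]
Take $\eps$ small, then $K$ large, then $y$ large. The $E_j$ are disjoint and imply $U>y$. By the strong law and \eqref{single}, their total probability is at least $(1-C\eps)\PP\{U>y\}$; compare \cite{BaF}.

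Hence, outside an event of probability $C\eps G(y)$, the inequality $W'>y$ implies that some $E_{j_i}$ occurs for each sequence $i$. Customer $j_i$ must be sent to server $i$, since otherwise that server has workload at most $K$. So $j_1,\dots,j_s$ are distinct members of $\cB$. Finally, let $\eps\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}, (i)$\Rightarrow$(ii)]
The sum of $\PP\{I\subset\cB\}$ over all $s$-sets $I$ is $O(G(x))$. Given $\sigma_I$, the following two events have conditional probability tending to one, uniformly in $I$ and $\sigma_I$.

The first is that $S_n^I\le(\rho+\eps)T_n+H$ for all $n$.

The second is that no customer outside $I$ is in service at some time $-r\le0$ with residual service time greater than $H+\eps r$. To see this, apply Lemma \ref{l.count} with $N=1$ and with $0$ in place of $x$. Such a customer has $v\ge0$ and $\sigma>H+\eps u$, and the unit enlargement of this set has $\nu$-measure at most $\EE\{2+\sigma+\sigma/\eps;\,\sigma>H\}\to0$.

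If both events occur and $W>x$, then \eqref{balance} gives
\[
\sum_{j\in I}(t-\omega_j)\le(\rho+(s+1)\eps)(t-x)+(s+1)H .
\]
With Lemma \ref{l.s} and \eqref{convert}, this proves $(*)$ and hence \eqref{main}. By Lemma \ref{l.psi}, $\Psi$ is long-tailed, and so is $W$.
\end{proof}

\section{The maximal stability case: the converse}\label{s.max.conv}

\begin{proof}[Proof of Theorem \ref{th1}, (ii)$\Rightarrow$(i)]
The function $\Psi$ is long-tailed, so \eqref{convex} gives $\limsup q\le C/u$ for every $u$. Thus $B_I$ is long-tailed. With $\cB=\cB(x)$, Lemma \ref{l.lower}(ii) and \eqref{main} yield
\begin{equation}\label{few}
\PP\{W>x,\,|\cB|<s\}=o(G(x)).
\end{equation}

We now let two services in succession block one of the servers. Fix a large $K$. Let $n=n(x)$ be the least integer with $\BI(x+2n)\le\BI(x)/2$, so that $\BI(x+2n)\sim\BI(x)/2$. Select a customer $i\le n$, a set of $s-1$ customers $l>n$, and one further customer $e>i$. Require that
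\begin{gather*}
\sigma_l>x+K+2l,\qquad\sigma_i>K+2i,\qquad\sigma_e>K+2(e-i),\\
\sigma_i+\sigma_e>x+K+2e .
\end{gather*}
Require also that $T_j\le K+2j$ for all $j$, and that $\sigma_j\le K+2\min(j,|j-i|)$ for all unselected $j$. These last two requirements are independent of the others and hold with probability at least $1/2$. Let $F$ be the union of the resulting events over all selections.

On such an event the customers $l$ leave after $x$. By \eqref{rec}, customer $i$ starts either after $x$ or not before $e$ has left. In both cases $i$ leaves after $x$. Thus $F\subset\{W>x\}$.

If two of these events occur together, they have the same $i$ and then the same set of selected customers. So each outcome belongs to at most $s$ of them.

Let $R,R'$ be independent with density $\oB/b$. Put $K'=K+2s+2$ and
\[
\Gamma(x)=\PP\{R>K',\ R'>K',\ R+R'>x+K'\}.
\]
We sum over $e$ and then over $i$, using
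\[
\sum_{r\ge s}\oB(y+2r)\ge\tfrac b2\PP\{R>y+2s\},\qquad
\sum_{i=1}^n\oB(y+2i)\ge\tfrac b2\PP\{0<R'-y-2\le2n\}.
\]
The sum over the customers $l$ is at least $c\BI(x)^{s-1}$ for large $x$. Hence, with $c$ independent of $K$,
\[
\PP\{F\}\ge c\,\BI(x)^{s-1}\bigl(\Gamma(x)-\Gamma(x+2n)\bigr).
\]

On $F\cap\{|\cB|\ge s\}$, choose an $s$-set $I\subset\cB$ containing the customers $l$. One of $i,e$ is then a customer $j\notin I$ with $\sigma_j>K+2\,{\rm dist}(j,I\cup\{0\})$. By independence, this has probability at most $C\BI(K)G(x)$. Together with \eqref{few}, this shows that for large $x$
\[
\Gamma(x)-\Gamma(x+2n)\le C\BI(K)\BI(x).
\]
Each step $x\mapsto x+2n(x)$ at least halves $\BI$, so summation gives $\Gamma(x)\le2C\BI(K)\BI(x)$. Since
\[
\PP\{R+R'>x+K'\}\le2\PP\{R>x\}+\Gamma(x)
\]
and $K$ is arbitrary, $R$ is subexponential. Therefore so is $B_I$.
\end{proof}

\section{The case $\rho>1$: an upper bound}\label{s.high.up}

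Put
\[
w(t,y)=\BI(y)+(t-y)^+\oB(y),\qquad
J(\zeta,\Theta)=\int_{\theta\zeta}^{\zeta-\Theta/\delta}w(t,\delta(\zeta-t))\,|G'(t)|\,dt .
\]
The function $w$ is non-decreasing in $t$ and non-increasing in $y$. Condition (B) reads $J(\zeta,h(\zeta))=o(G(\zeta))$. In this section $k\ge1$, conditions (A) and (B) hold, and $H$ is a margin.

\medskip
{\bf 6.1. Small service times.} For $\Theta,L>0$ let
\[
Y(\Theta,L)=\max_{0\le n\le2L}\sum_{j\le n}\bigl(\min(\sigma_j,\Theta)-\rho\tau_j\bigr).
\]

\begin{Lemma}\label{l.small}
The distribution $B_I$ is subexponential, and
\begin{equation}\label{end}
\BI(\theta z)^{m+1}=o(\BI(z)^m).
\end{equation}
Moreover, for every $\eps>0$ there is $\eta\in(0,\eps/s]$ such that
\[
\sum_L\bigl(\PP\{Y(\eta L,L)>\eps L\}+\PP\{T_{2L}\le L\}\bigr)=o(G(z)),
\]
where the sum is over the powers of two $L\ge z$.
\end{Lemma}

\begin{proof}
Since $\theta<1/2$ and $\delta<1$,
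\[
\int_{z/2}^{z-h/\delta}\BI(z-t)\oB(t)\,dt\le J(z,h)/\BI(z)^{m-1}=o(\BI(z)).
\]
Also $\BI(z-h/\delta)\sim\BI(z)$ by (A). One of two summands with sum above $z$ exceeds $z/2$, so these two relations give subexponentiality. The bound $J(z,h)\ge\BI(\theta z)(G(\theta z)-G(z-h/\delta))$ gives \eqref{end}.

Let $Q=-\log\BI$. By \eqref{end}, $Q(z)\le2Q(\theta z)$ for large $z$. As $1/\theta>2$, there is $\gamma<1$ such that $Q(\lambda y)\le2\lambda^\gamma Q(y)$ for all $\lambda\ge1$ and large $y$.

Take an integer $r\ge s$, put $\eta=\eps/(2r)$, and let $\pi_L=\PP\{Y(\infty,L)>\eta L\}$. The truncated walk has increments at most $\eta L$. To exceed $\eps L$ it must rise by more than $\eta L$ on $r$ successive stretches. By the strong Markov property,
\[
\PP\{Y(\eta L,L)>\eps L\}\le\pi_L^r .
\]
By \eqref{single},
\[
\pi_L\le\PP\Bigl\{\sup_n(S_n-\rho T_n-\eta n/4)>\eta L/2\Bigr\}=O(\BI(\eta L/2)).
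\]
Choose $r$ so large that $r-1\ge4m(4r/\eps)^\gamma$. Then $\pi_L^{r-1}\le G(L)$ for large $L$.

The series $\sum_L\pi_L$ converges, by the strong law and the second Borel--Cantelli lemma applied to disjoint blocks. Finally, $\PP\{T_{2L}\le L\}\le e^{-cL}$, while $G$ is long-tailed.
\end{proof}

{\bf 6.2. Additional big service times.} Fix $K\ge1$. Let $\cC_N(\zeta)$ be the set of configurations $(v_l,\sigma_l)_{l\le N}$ with the following property: for some $t\in(0,2Kz]$, all the lengths $\omega_l=|[v_l-\sigma_l,v_l]\cap[0,t]|$ exceed $H$ and
\[
\sum_{l\le N}(\omega_l-H)>(m-\delta)t+\delta\zeta .
\]
For $\zeta>0$ this set is empty unless $N\ge m$. The next lemma passes from one additional service to any number of them.

\begin{Lemma}\label{l.extra}
There is $\alpha=\alpha(z)\to0$ such that, for all $N\ge m$ and $\zeta\in[z/2,z)$,
\[
\nu^{\otimes N}(\cC_N(\zeta))\le(CN)^N\alpha^{N-m}G(\zeta).
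\]
\end{Lemma}

\begin{proof}
{\it Step 1: elimination of $t$.} Order the services so that $\omega_1\ge\dots\ge\omega_N$. Put
\[
D=t-\omega_m,\qquad\eta=(1-\delta)/N,\qquad y_l=\omega_l-\eta D .
\]
Since $\omega_l\le t$ for $l<m$, we have $\delta\omega_m+\sum_{l>m}(\omega_l-H)>\delta\zeta+(1-\delta)D$. Hence
\begin{equation}\label{ys}
\delta y_m+\sum_{l>m:\ y_l>H}y_l>\delta\zeta .
\end{equation}
From $\ell_l\ge\omega_l$ and $u_l\le t-\omega_l$ we get
\[
\ell_l-\eta u_l\ge y_m\quad(l\le m),\qquad
\ell_l\ge y_l+\eta(u_l-y_m+y_l)^+\quad(l>m).
\]
This suggests the following quantities, which do not involve $t$:
\begin{gather*}
M=\min\bigl(z,\ \min_{l\le m}(\ell_l-\eta u_l)\bigr),\\
\hat y_l=\sup\{y\le M:\ \ell_l\ge y+\eta(u_l-M+y)^+\}.
\end{gather*}
If $y_m>z$, then $M=z>\zeta$. Otherwise $M\ge y_m$ and $\hat y_l\ge y_l$ for $l>m$. In either case, by \eqref{ys}, there is a possibly empty set $P$ of indices $l>m$ such that
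\begin{equation}\label{MP}
M>H,\qquad\hat y_l>H\ \ (l\in P),\qquad M+\frac1\delta\sum_{l\in P}\hat y_l>\zeta .
\end{equation}

There are at most $3^N$ ways to divide the $N$ services into the first $m$, the set $P$ and the rest. Each of the rest lies in $\{\ell>H,\,u\le2Kz\}$, a set whose $\nu$-measure tends to zero by \eqref{trunc}.

{\it Step 2: induction on $p=|P|$.} Let $F_p(\zeta)$ be the $\nu^{\otimes(m+p)}$-measure of the set \eqref{MP}. It suffices to find $\alpha\to0$ such that
\begin{equation}\label{Fp}
F_p(\zeta)\le(1+1/\eta)^{m+p}\alpha^pG(\zeta),\qquad0\le\zeta\le z .
\end{equation}
For $p=0$ this follows from \eqref{nu}. As $F_p$ is constant on $[0,H]$, we may assume that $\zeta\ge H$.

Fix the first $m+p-1$ services, and let $\zeta'\ge M$ be the value of the left side of the last inequality in \eqref{MP} for them. The last service must satisfy
\[
\max(H,\delta(\zeta-\zeta'))<\hat y\le M,
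\]
which forces $\zeta'>\theta\zeta$. By \eqref{nu}, $\nu\{\hat y>y\}\le(1+1/\eta)w(M,y)$. So the possible last services have measure at most $(1+1/\eta)\tilde w(\zeta')$, where
\[
\tilde w(\zeta')=w\bigl(\min(\zeta',z),\,\max(H,\delta(\zeta-\zeta'))\bigr)\,{\bf 1}\{\zeta'>\theta\zeta\}.
\]
This function is non-decreasing and constant on $[z,\infty)$. By the induction hypothesis, we may therefore integrate it against $(1+1/\eta)^{m+p-1}\alpha^{p-1}|G'(\zeta')|\,d\zeta'$ in place of the true measure. Finally,
\[
\int\tilde w(\zeta')|G'(\zeta')|\,d\zeta'\le J(\zeta,h(\zeta))+w(z,H)\,G(\zeta-h(\zeta)/\delta).
\]
By (B), (A) and \eqref{trunc}, the right side is $o(G(\zeta))$ uniformly in $H\le\zeta\le z$. This proves \eqref{Fp}.
\end{proof}

{\bf 6.3. Proof of sufficiency in Theorem \ref{th2}.} We verify $(*)$. Fix a small $\eps$ and take $\eta$ from Lemma \ref{l.small}. Put $K=2/\eta$, and let $L_0$ be the least power of two with $L_0\ge Kz$.

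Suppose that $W>x$, and let $n$ and $t$ be as in Subsection 2.4. If $t\le L$ and $T_{2L}>L$, then $n<2L$. For any $\Theta$ we have $\omega_j\le\min(\sigma_j,\Theta)+(\omega_j-\Theta)^+$. Since $(s-\rho)t+\rho x=(m-\delta)t+\delta z$, the balance \eqref{balance} gives
\begin{equation}\label{key}
\sum_j(\omega_j-\Theta)^+\ge(m-\delta)t+\delta z-Y(\Theta,L)-s\Theta .
\end{equation}
From now on we discard the events estimated in Lemma \ref{l.small}.

{\it The case $t>L_0$.} Let $L$ be the power of two with $L/2<t\le L$, and take $\Theta=\eta L$. The right side of \eqref{key} is at least $(m-\delta-4\eps)t+\delta z$, which exceeds $(m-1)t$. So at least $m$ customers have $\omega_j>\eta L$.

Each of them has $\ell_j>\eta t\ge z+\eta u_j/2$. By Lemma \ref{l.count} and \eqref{nu}, the probability that $m+1$ customers satisfy $\ell_j>z+\eta u_j/2$ is $O(\BI(z)^{m+1})=o(G(z))$. Otherwise there are exactly $m$ of them, and since $t\ge2z$ they satisfy
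\[
\sum(t-\omega_j)<(\delta+8\eps)(t-z).
\]
Now \eqref{convert} gives the conclusion of $(*)$.

{\it The case $t\le L_0$.} Take $\Theta=H$ and put $Y=Y(H,L_0)$. Since $H=o(z)$, a second use of Lemma \ref{l.small}, with $\delta/(8K)$ in place of $\eps$, allows us to assume that $Y+sH<\delta z/2$.

For fixed $\lambda>0$,
\[
\log\EE e^{\lambda(\min(\sigma,H)-\rho\tau)/H}\le C_\lambda\EE[\varphi(\sigma/H)+\varphi(\tau/H)]=o(1/z)
\]
by \eqref{trunc}. So Doob's inequality gives $\PP\{Y\ge iH\}\le2e^{-\lambda i}$ for all $i$ and all large $z$. As $\lambda$ is arbitrary,
\begin{equation}\label{Ysum}
\sum_{i\ge1}e^i\sqrt{\PP\{Y\ge iH\}}\to0 .
\end{equation}

Let $I=\{j:\omega_j>H\}$, $N=|I|$ and $i=\lfloor Y^I/H\rfloor$. As $Y\le Y^I+NH$, inequality \eqref{key} shows that $(v_I,\sigma_I)\in\cC_N(\zeta)$, where
\[
\zeta=\max\bigl(z/2,\ z-(i+1+N+s)H/\delta\bigr).
\]
Since $H$ is a margin, $G(\zeta)\le Ce^{i+N}G(z)$.

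The set $\cC_N(\zeta)^*$ is contained in the set $\cC_N(\zeta)$ built from the margin $H-1$. Apply Lemma \ref{l.count} with $\cA=\{Y\ge iH\}$, and then Lemma \ref{l.extra}. Using $N^N\le e^NN!$, we see that a given pair $(i,N)$ contributes at most
\[
C^N\alpha^{N-m}e^i\sqrt{\PP\{Y\ge iH\}}\;G(z).
\]
By \eqref{Ysum}, the sum over all pairs other than $(0,m)$ is $o(G(z))$. For the pair $(0,m)$, relation \eqref{convert} gives $(v_I,\sigma_I)\in\cD(z-C_0H,\delta)$. This proves $(*)$, and hence \eqref{main}.\qed

\section{The case $\rho>1$: the converse}\label{s.high.conv}

In this section $k\ge1$, and nothing is assumed about the tail of $B$.

\medskip
{\bf 7.1. A lower bound with $m+1$ big service times.}

\begin{Lemma}\label{l.more}
There are constants $c,K>0$ such that, if $H/h\to\infty$ and $H=o(z)$, then for all large $x$
\[
\PP\{W>x,\,|\cB(H)|=m+1\}\ge c\,J(z+Kh,2H).
\]
\end{Lemma}

\begin{proof}
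Take $K_1$ large and then $K_2$ much larger. For an integer $j\le j_0$ put
\[
t_j=x+j,\qquad y_j=\delta(j_0-j)+K_2h,
\]
and note that
\begin{equation}\label{bj}
bj=kt_j-y_j+K_2h .
\end{equation}
Consider those $j$ for which $H\le y_j\le t_j$. Select customer $j$ and $m-1$ customers $l>j$, and require of all $m$ that $\sigma_l>t_j+K_1h+2(l-j)$. Select one more customer $e$, of one of two types:

\smallskip
(a) $e>j$ and $\sigma_e>y_j+K_1h+2(e-j)$;

(b) $0<j-e\le k(t_j-y_j)/b$ and $\sigma_e>y_j$.

\smallskip\noindent
In case (b), relation \eqref{bj} gives $be\ge(k-1)y_j+K_2h$; in particular $e\ge1$.

Let $I$ be the selected set. Require further that $\cB(H)\subset I$, that $T_l\le j+K_1h+2(l-j)$ for all $l\ge j$, and that $|S_n^I-bn|\le K_1h$ for $n\le j$. These requirements are independent of $\sigma_I$. By \eqref{trunc}, \eqref{fluct} and the strong law, they hold with probability at least $1/2$. Then $\cB(H)=I$, so each outcome arises from at most $m+1$ selections. The first $m$ selected customers leave after $x$.

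Suppose that $W\le x$. In case (a), customer $e$ leaves after $-j+y_j$. In case (b) with $\beta_e\le x-y_j$, it receives at least $y_j$ units of service in $[\beta_j,x]$. In both situations Lemma \ref{l.work} gives $bj\le kt_j-y_j+CK_1h$, contrary to \eqref{bj}. In case (b) with $\beta_e>x-y_j$, the same lemma applied to $e$ gives $be\le(k-1)y_j+CK_1h$, which is again impossible. Hence $W>x$.

Summing over the choices of $l$ and $e$, we find that a given $j$ contributes at least
\[
c\,\oB(t_j+K_1h)\,\BI(t_j+K_1h+C)^{m-1}
\Bigl[\BI(y_j+K_1h+C)+\Bigl\lfloor\frac{k(t_j-y_j)}b\Bigr\rfloor\oB(y_j)\Bigr].
\]
Put $K=2K_1+(K_2+4K_1)/\delta$ and $\zeta=z+Kh$. For $t\in[\theta\zeta,\zeta-2H/\delta]$, let $y=\delta(\zeta-t)$ and $j=\lfloor t-2K_1h-x\rfloor$. Then
\[
t=t_j+2K_1h+O(1),\qquad y=y_j+4K_1h+O(1),\qquad2H\le y\le t .
\]
So this $j$ is among those considered, and by monotonicity its contribution is at least $c\,w(t,y)|G'(t)|$. Integration over $t$ completes the proof.
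\end{proof}

{\bf 7.2. Necessity of (A).} Assume \eqref{main}, and suppose that $q(z)h\ge\kappa>0$ along a sequence $z\to\infty$. By \eqref{trunc}, we may pass to a subsequence along which $r(K)=\lim z\BI(Kh)/h$ exists for every integer $K\ge1$. Put $r=\lim_Kr(K)$. This quantity measures the part of the fluctuations that is due to rare service times.

{\it The case $r>0$.} By a diagonal argument, choose $H=o(z)$ with $H/h\to\infty$ and $z\BI(2H)\ge rh/2$. For a large constant $M$, we apply the lower bounds at $z'=z+Mh$ and $x'=\delta z'/\rho$. Note that $h(z')\sim h$.

By convexity, $|G'(z')|\le G(z)/(Mh)$. So Lemmas \ref{l.lower}(i) and \ref{l.psi}, together with \eqref{fluct}, give
\[
\PP\{W>x',\,|\cB(H)|=m\}\ge\Psi(z')-C(\eps+1/M)G(z).
\]
In the integral of Lemma \ref{l.more}, keep only the range $2H\le y\le\theta z/2$, where $y=\delta(\zeta-t)$. There $t\le z$ and $t-y\ge z/2$, and so $|G'(t)|\ge|G'(z)|\ge\kappa G(z)/h$. Therefore
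\begin{align*}
\PP\{W>x',\,|\cB(H)|=m+1\}
&\ge\frac{c\kappa G(z)}h\int_{2H}^{\theta z/2}\Bigl(\BI(y)+\frac z2\oB(y)\Bigr)dy\\
&\ge\frac{c\kappa G(z)}h\,z\BI(2H)\ge c\kappa rG(z).
\end{align*}
For small $\eps$ and large $M$, the sum of the two bounds contradicts \eqref{main} at $x'$.

{\it The case $r=0$.} Let $n=\lfloor j_0\rfloor$. Truncating the service times at $Kh$ shows that $(S_n-bn)/h$ is uniformly integrable. Truncating the interarrival times at $h$ shows that $(n-T_n)^+/h$ is bounded in $L^2$. So $X^+/h$ is uniformly integrable.

Along a subsequence, $X/h$ converges weakly to some $\xi$. As $\EE X=0$, the bound \eqref{klass} and Fatou's lemma give $\EE\xi^+>0$ and $\EE\xi^-\le\EE\xi^+$. Hence a random walk with steps $\xi_i$ distributed as $\xi$ is a.s.\ unbounded from above.

Along a further subsequence, $\Psi(z+uh)/\Psi(z)$ converges in $[0,\infty]$ for all rational $u$. Let $\psi$ be the right-continuous non-increasing version of the limit, so that $\psi(0)\le1$. Replacing $z$ by $z+uh$ does not change the weak limit of $X/h$. Apply Lemma \ref{l.lower}(i) and \eqref{main} at these points, and let $\eps\downarrow0$. By Fatou's lemma and right-continuity,
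\[
\psi(u)\ge\EE\psi(u-\xi)\qquad\mbox{for all }u .
\]
Thus $\psi(-\xi_1-\dots-\xi_n)$ is a non-negative supermartingale. Stopping it when the walk first exceeds $u$, we get $\psi(-u)\le1$ for all $u>0$. But $\psi(-u)\ge c(1+\kappa u)$ by \eqref{convex}. This contradiction proves (A).

\medskip
{\bf 7.3. Necessity of (B).} By (A), a margin $H$ exists. Lemmas \ref{l.lower}(ii) and \ref{l.more} and the formula \eqref{main} give $J(\zeta,2H)=o(G(z))$, where $\zeta=z+Kh(z)$. Here $G(z)\sim G(\zeta)$, and $\zeta$ takes all large values.

On the range $h(\zeta)\le\delta(\zeta-t)\le2H$ we have $|G'(t)|=o(G(\zeta)/H)$. Hence, by \eqref{trunc},
\[
J(\zeta,h(\zeta))-J(\zeta,2H)\le o(G(\zeta)/H)\,(2H+\zeta)\BI(h(\zeta))=o(G(\zeta)).
\]
This is (B), and Theorem \ref{th2} is proved.\qed

\section{Comments on the conditions}\label{s.comments}

\begin{proof}[Proof of Corollary \ref{cor1}]
We have $x\oB(x)\le2\BI(x/2)$, so $q(x)=O(1/x)$. Thus $B_I$ is long-tailed and dominatedly varying, hence subexponential. This settles the case $k=0$. For $k\ge1$, condition (A) follows from $h(x)=o(x)$. Also $|G'(t)|\le CG(x)/x$ for $t\ge\theta x$, and so $J(x,h(x))\le C\BI(h(x))G(x)=o(G(x))$.
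\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Condition (A) is equivalent to
\[
x\,\EE[\varphi(q(x)\sigma)+\varphi(q(x)\tau)]\to0 .
\]
In case (i), $q(x)$ has order $(\log x)/x$, and only the term with $\tau$ matters. Since
\[
\EE\,\tau\min(1,\tau/y)=\frac1y\int_0^y\EE\{\tau;\tau>u\}\,du,
\]
(A) is equivalent to the stated condition. In case (ii), $q(x)$ has order $x^{\gamma-1}$. The term with $\sigma$ tends to zero exactly when $\gamma<1/2$. The term with $\tau$ then tends to zero exactly when $\PP\{\tau>y\}=o(y^{-1/(1-\gamma)})$.

Turn to (B), and put $\gamma=0$ in the lognormal case. The function $Q=-\log\BI$ is regularly varying with index $\gamma$. Moreover, $Q(x)/\log x\to\infty$ and $q(x)=O(Q(x)/x)$. The integrand in (B), divided by $G(x)$, is at most
\[
Cx\exp\{-Q(y)+m[Q(x)-Q(x-y/\delta)]\}.
\]
For $h(x)\le y\le\eps x$ with $\eps$ small, the exponent is at most $-Q(y)/2\le-Q(c\sqrt x)/2$. For $y=\lambda x$ with $\eps\le\lambda\le\theta$, it equals
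\[
-\bigl(\lambda^\gamma+m(1-\lambda/\delta)^\gamma-m+o(1)\bigr)Q(x).
\]
The function of $\lambda$ in brackets is concave, is non-negative as $\lambda\downarrow0$, and equals $(m+1)\theta^\gamma-m$ at $\lambda=\theta$. So (B) holds if $(m+1)\theta^\gamma>m$, which is automatic for $\gamma=0$.

If $(m+1)\theta^\gamma\le m$ in case (ii), then \eqref{end} fails, because $\BI(x)\sim\gamma^{-1}x^{1-\gamma}e^{-x^\gamma}$. So (A) and (B) cannot both hold.
\end{proof}

The Weibull example shows that neither of (A) and (B) implies the other.

\begin{Remark}\label{rem1}
For $\rho<1$, the formula \eqref{main} may hold by coincidence for a light-tailed $B$. Take $s=1$, $\tau\equiv a$ and $\oB(x)=(1+x)^{-2}e^{-x}$. For $a>a_0=\log\EE e^\sigma>b$, it is known \cite{Ver,K} that
\[
\frac{\PP\{W>x\}}{\BI(x)}\to C(a)=\frac{e^{-a}\,\EE e^W}{1-e^{-a}\,\EE e^\sigma}.
\]
The function $(a-b)C(a)$ is continuous. It tends to infinity as $a\downarrow a_0$ and to zero as $a\to\infty$, so it equals one for some $a$. We do not know whether long-tailedness of $W$ in Theorem \ref{th1} can be weakened to $\EE e^{\eps\sigma}=\infty$ for all $\eps>0$.
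\end{Remark}

\begin{Remark}
Integer loads are not covered by our theorems. There the servers left free by $s-\rho$ big services form a critically loaded system, and a second scenario appears on a longer time scale \cite{BM}. A criterion for that case would have to compare the two.
\end{Remark}

\begin{thebibliography}{99}\small

\bibitem{AKS} S. Asmussen, C. Kl\"uppelberg and K. Sigman, Sampling at subexponential times, with queueing applications, Stochastic Process. Appl. 79 (1999) 265--286.

\bibitem{BaF} F. Baccelli and S. Foss, Moments and tails in monotone-separable stochastic networks, Ann. Appl. Probab. 14 (2004) 612--650.

\bibitem{BBRZ} M. Bazhba, J. Blanchet, C.-H. Rhee and B. Zwart, Queue length asymptotics for the multiple-server queue with heavy-tailed Weibull service times, Queueing Systems 93 (2019) 195--226.

\bibitem{BM} J. Blanchet and K. Murthy, Tail asymptotics for delay in a half-loaded $GI/GI/2$ queue with heavy-tailed job sizes, Queueing Systems 81 (2015) 301--340.

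\bibitem{F} S. Foss, Some open problems related to stability, arXiv:0909.0462.

\bibitem{FK00} S. Foss and D. Korshunov, Sampling at a random time with a heavy-tailed distribution, Markov Processes and Related Fields 6 (2000).

\bibitem{FK06} S. Foss and D. Korshunov, Heavy tails in multi-server queue, Queueing Systems 52 (2006) 31--48; arXiv:1303.4705.

\bibitem{FK12} S. Foss and D. Korshunov, On large delays in multi-server queues with heavy tails, Math. Oper. Res. 37 (2012) 201--218.

\bibitem{JMZ} P. Jelenkovi\'c, P. Mom\v{c}ilovi\'c and B. Zwart, Reduced load equivalence under subexponentiality, Queueing Systems 46 (2004) 97--112.

\bibitem{KW} J. Kiefer and J. Wolfowitz, On the theory of queues with many servers, Trans. Amer. Math. Soc. 78 (1955) 1--18.

\bibitem{Kl} M. J. Klass, Precision bounds for the relative error in the approximation of $E|S_n|$ and extensions, Ann. Probab. 8 (1980) 350--367.

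\bibitem{K} D. Korshunov, On distribution tail of the maximum of a random walk, Stochastic Process. Appl. 72 (1997) 97--103.

\bibitem{L} R. M. Loynes, The stability of a queue with non-independent inter-arrival and service times, Proc. Cambridge Philos. Soc. 58 (1962) 497--520.

\bibitem{P} A. G. Pakes, On the tails of waiting-time distributions, J. Appl. Probab. 12 (1975) 555--564.

\bibitem{Ver} N. Veraverbeke, Asymptotic behaviour of Wiener--Hopf factors of a random walk, Stochastic Process. Appl. 5 (1977) 27--37.

\bibitem{W} W. Whitt, The impact of a heavy-tailed service-time distribution upon the $M/GI/s$ waiting-time distribution, Queueing Systems 36 (2000) 71--87.

\bibitem{ZBM} B. Zwart, S. Borst and M. Mandjes, Exact asymptotics for fluid queues fed by multiple heavy-tailed on--off flows, Ann. Appl. Probab. 14 (2004) 903--957.

\end{thebibliography}

\end{document}
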